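\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}

\title{Sharp thresholds for the time of graph bootstrap percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In $K_r$-bootstrap percolation, each step adds to a graph every edge that completes a copy of $K_r$. Gunderson, Koch and Przykucki located, up to a logarithmic factor, the critical probability for $G_{n,p}$ to become complete within $t$ steps, provided that $t$ is at most a small multiple of $\log\log n$. For $r\ge5$ we determine this critical probability asymptotically for every $t$, and we find the limiting probability of percolation by time $t$ for all $t\le n^c$. For $r=4$ we prove the same results in a range of $t$ containing the one previously studied, and we determine the critical probability for every $t$ up to a power of $\log\log n$. Here a new regime appears between $t=\log_5\log n$ and $t=3\log_3\log n$.
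\end{abstract}

\section{Introduction}

Graph bootstrap percolation is a cellular automaton whose cells are the edges of $K_n$. Fix $r\ge4$. Starting from $G=G_0\subseteq K_n$, form $G_{t+1}$ by adding to $G_t$ every pair that is the only missing edge of a copy of $K_r$. The \emph{closure} of $G$ is $\langle G\rangle=\bigcup_tG_t$, and $G$ \emph{percolates} if $\langle G\rangle=K_n$. The process goes back to Bollob\'as \cite{Bol}, and the least number of edges in a percolating graph was found by Alon \cite{Alon}, Frankl \cite{Frankl} and Kalai \cite{Kalai}.

Balogh, Bollob\'as and Morris \cite{BBM} started the process from the random graph $G_{n,p}$. They studied the value $p_c(n,K_r)$ of $p$ at which percolation has probability $1/2$. Write
\[
 d=r-2,\qquad \tau=\binom r2-1,\qquad \lambda=\frac{\tau-1}{d},\qquad
 k_t=\frac{\tau^t-1}{\tau-1},\qquad a_c=\frac{(\tau-1)^{\tau-1}}{\tau^\tau}.
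\]
They showed that $p_c(n,K_r)$ equals $n^{-1/\lambda}$ up to logarithmic factors. The asymptotics are now known. Angel and Kolesnik \cite{AK,AK2,Kol} settled the case $r=4$, and Bartha, Kolesnik, Kronenberg and Peled \cite{BKKP} settled the others:
\begin{equation}\label{eq:known}
 p_c(n,K_4)\sim(3n\log n)^{-1/2},\qquad
 p_c(n,K_r)\sim p_\infty:=\Bigl(\frac{d!\,a_c}{n^d}\Bigr)^{1/(\tau-1)}\quad(r\ge5).
\end{equation}
For an arbitrary graph in place of $K_r$, the exponent of $n$ is determined in \cite{KMN}.

This paper concerns the percolation time $T=\min\{t:G_t=K_n\}$, and the critical probability
\[
 p_c(n,r,t)=\inf\{p:\PP_p(T\le t)\ge1/2\}.
\]
Gunderson, Koch and Przykucki \cite{GKP} proved that if $\tau^t\le(\log n)^{1/3}$ and $\omega(n)\to\infty$, then
\begin{equation}\label{eq:GKP}
 n^{-dk_t/\tau^t}/\omega(n)\le p_c(n,r,t)\le n^{-dk_t/\tau^t}\log n,
\end{equation}
and they asked for the gap to be closed. We know of no later improvement of \eqref{eq:GKP}.

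To state our results, define $\mu_t=\mu_t(n,p)$ by
\[
 \mu_0=p,\qquad \mu_{t+1}=p+\frac{n^d}{d!}\,\mu_t^{\tau},
\]
and let $p_t$ be the value of $p$ for which $\mu_t=2\log n$. Our main result is as follows.

\begin{theorem}\label{thm:main}
For every $r\ge5$ there is $c>0$ such that the following hold as $n\to\infty$.
\begin{enumerate}[(i)]
\item Uniformly in $1\le t\le n^c$ and $p\in[0,1]$,
\[
 \PP_p(T\le t)=\exp\Bigl(-\binom n2e^{-\mu_t}\Bigr)+o(1).
\]
\item Uniformly in all $t\ge1$, we have $p_c(n,r,t)=\bigl(1+O(1/\log n)\bigr)p_t$.
\end{enumerate}
For $r=4$, both statements hold uniformly in $t\ge1$ with $5^t\le\log n/(8\log\log n)$.
\end{theorem}

The recursion is governed by the parameter $a=n^dp^{\tau-1}/d!$, which equals $a_c$ when $p=p_\infty$. Analysing it gives explicit formulae.

\begin{corollary}\label{cor:main}
Let $r\ge5$. With $c$ as above, the following hold.
\begin{enumerate}[(i)]
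\item Uniformly in $t\ge1$, $p_c(n,r,t)=\Theta\bigl(n^{-dk_t/\tau^t}(\log n)^{1/\tau^t}\bigr)$. If $\tau^t=o(\log n)$, then
\[
 p_c(n,r,t)\sim\bigl(2\,(d!/n^d)^{k_t}\log n\bigr)^{1/\tau^t}.
\]
\item $p_c(n,K_r)=(1+O(n^{-c}))\,p_\infty$.
\item If $a=(1+\eps)a_c$ with $\eps\ge n^{-c}$, then with high probability
\[
 T=\pi\sqrt{\frac{2\tau}{(\tau-1)\eps}}+\log_\tau\frac{\log n}{\log(2+\eps)}+O(1).
\]
\end{enumerate}
Statement (i) also holds for $r=4$ in the range of Theorem~\ref{thm:main}.
\end{corollary}

This closes the gap in \eqref{eq:GKP} for every $r\ge4$. It was suggested in \cite{GKP} that $n^{dk_t/\tau^t}p_c(n,r,t)\to\infty$ throughout the range of \eqref{eq:GKP}. In fact this happens if and only if $\tau^t=o(\log\log n)$. Statement (ii) of the corollary adds a polynomial error term to the threshold of \cite{BKKP}, whose results we do not use. Statement (iii) resembles the formula of Janson, \L uczak, Turova and Vallier \cite{JLTV} for the time of $r$-neighbour bootstrap percolation on $G_{n,p}$.

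By \eqref{eq:known}, Statement (ii) of Theorem~\ref{thm:main} must fail for $r=4$ and large $t$. Our second theorem shows what replaces it. Let $\theta=\log3/\log(125/3)\approx0.295$ and
\[
 R=\begin{cases}
 1&\text{if }t\le\log_5\log n,\\
 (5^t/\log n)^\theta&\text{if }\log_5\log n\le t\le3\log_3\log n,\\
 \log n&\text{if }t\ge3\log_3\log n.
 \end{cases}
\]

\begin{theorem}\label{thm:K4}
Uniformly in $t\ge1$, the critical probability $p_c(n,4,t)$ is within a factor $(\log\log n)^{O(1)}$ of
$(\sqrt n\log n)^{1/5^t}/\sqrt{nR}$.
\end{theorem}

For $r=4$ we do not obtain an asymptotic formula beyond the range of Theorem~\ref{thm:main}.

The quantity $\mu_t$ approximates the expected number of \emph{tree witnesses} of height at most $t$ for a given pair. These graphs were introduced in \cite{BKKP}, and those built on full trees are the graphs $F_t$ of \cite{GKP}. Our upper bound applies Janson's inequality to them, as was done for $F_t$ in \cite{GKP}. The passage to a limit law follows Spencer's treatment of extension statements \cite{Spencer}.

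For the lower bound we must show that all other ways of adding an edge are negligible. The principle that a witness with few surplus edges is close to a tree witness is due to \cite{BKKP}. We need a form of it that respects height, and we derive one from two applications of Kalai's rigidity argument \cite{Kalai}. Linear algebra was used for a similar purpose by Lubetzky and Peled \cite{LP} in their work on stacked triangulations. Theorem~\ref{thm:K4} builds on the clique process of \cite{BBM} and on the growth from a single edge studied in \cite{BBM,AK}. The new point there is the speed of this growth, which accounts for the constant $\theta$.

Section~\ref{sec:trees} collects estimates on trees. Section~\ref{sec:witness} describes the graphs that add a given edge, and the ways in which they overlap. Theorem~\ref{thm:main} and Corollary~\ref{cor:main} are proved in Sections~\ref{sec:upper} and~\ref{sec:lower}, and Theorem~\ref{thm:K4} in Section~\ref{sec:K4}. We end with open problems in Section~\ref{sec:open}.

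\section{Counting trees}\label{sec:trees}

Throughout, $n$ is large and implicit constants depend only on $r$ and on other fixed parameters. A \emph{tree} is a finite, possibly empty, set of words over $\{1,\dots,\tau\}$ that is closed under taking prefixes. Its elements are \emph{nodes}. It has \emph{height at most $t$} if all its words have length less than $t$. The largest such tree, the \emph{full} tree, has $k_t$ nodes. Let $x_t=x_t(a)$ be the sum of $a^{|\cT|}$ over all trees $\cT$ of height at most $t$. Splitting a tree at its root gives
\[
 x_0=1,\qquad x_{t+1}=1+ax_t^\tau,\qquad\text{and so}\qquad\mu_t=p\,x_t(a).
\]

\begin{lemma}\label{lem:rec}
\begin{enumerate}[(i)]
\item We have $a^{k_t}\le x_t\le(1+a)^{k_t}$. If $a\le a_c$, then $x_t\le\tau/(\tau-1)$.
\item If $a=(1+\eps)a_c$ with $\eps>0$, and $X\ge2$, then the least $t$ with $x_t\ge X$ is
\[
 \pi\sqrt{\frac{2\tau}{(\tau-1)\eps}}+\log_\tau\Bigl(1+\frac{\log X}{\log(2+\eps)}\Bigr)+O(1).
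\]
\item There is $c_0>0$ such that if $x_t(a)\ge2$ and $0\le\eta\le c_0t^{-3}$, then $x_t((1+\eta)a)\le x_{t+1}(a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first claim holds because each tree is a subset of the full tree. The second holds because $\tau/(\tau-1)$ is a fixed point of $x\mapsto1+a_cx^\tau$. This convex function is tangent to the diagonal there, so for $a=(1+\eps)a_c$ we also have
\begin{equation}\label{eq:ratio}
 x_{i+1}\ge(1+a_c\eps)x_i.
\end{equation}

(ii) Suppose first that $\eps$ is small. The increment $g(x)=1+ax^\tau-x$ is least at a point $x_*=\tau/(\tau-1)+O(\eps)$, and $g(x_*+u)=A+Bu^2+B'u^3+O(u^4)$ with
\[
 A=\frac{\eps}{\tau-1}+O(\eps^2),\qquad B=\frac{(\tau-1)^2}{2\tau}+O(\eps),\qquad B'=O(1).
\]
Let $J$ be an interval of small fixed length centred at $x_*$. On $J$ we have $(g')^2=O(g)$, so Taylor expansion gives
\[
 \int_x^{x+g(x)}\frac{1+g'(y)/2}{g(y)}\,dy=1+O(g(x)).
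\]
Sum this over the points $x_i\in J$. The errors add up to $O(1)$, and $g=\Theta(1)$ near the ends of $J$. Hence the number of these points is $\int_Jdy/g(y)+O(1)$. Now
\[
 \frac1{g(x_*+u)}=\frac1{A+Bu^2}-\frac{B'u^3}{(A+Bu^2)^2}+O(1),
\]
and the middle term is odd. So the integral is $\pi/\sqrt{AB}+O(1)$, which gives the first term in (ii). Outside $J$ the increments are bounded away from zero. If $\eps$ is not small, the first term is $O(1)$ and we use \eqref{eq:ratio} instead.

In both cases, $O(1)$ further steps bring us to an index $i$ such that $x_i$ exceeds a large constant and $\log x_i=\Theta(\log(2+\eps))$. From then on $\log x_{j+1}=\tau\log x_j+\log a+O(1)$. Thus $\log x_{i+j}=\Theta(\tau^j\log(2+\eps))$, and (ii) follows.

(iii) By (i) and (ii), $a=(1+\eps)a_c$ with $\eps=\Omega(t^{-2})$. So if $c_0$ is small, \eqref{eq:ratio} gives $\eta x_{i+2}\le(x_{i+2}-x_{i+1})/t$. Let $y_i=x_i((1+\eta)a)$. We claim that $y_i\le x_i+\frac it(x_{i+1}-x_i)$ for $0\le i\le t$. This is clear for $i=0$. If it holds for some $i<t$, then by convexity
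\[
 y_{i+1}\le(1+\eta)\Bigl(x_{i+1}+\frac it(x_{i+2}-x_{i+1})\Bigr)
 \le x_{i+1}+\frac{i+1}t(x_{i+2}-x_{i+1}).
\]
The case $i=t$ is (iii).
\end{proof}

A \emph{$t$-forest} is a list of non-empty trees $\cT_1,\cT_2,\dots$ for which there exist words $w_i$ such that the sets $w_i\cT_i$ are disjoint and contain only words of length less than $t$. In a \emph{labelled} $t$-forest each node carries a $d$-subset of $[n]$, except that the node of a one-node tree may carry a smaller set.

\begin{lemma}\label{lem:forest}
Let $a\ge a_c/2$, $L\ge2$, $m\ge1$ and $\eta\ge0$. Give a labelled forest with $k$ nodes, whose labels have total size $v$, the weight $(1+\eta)^kp^{\lambda v}$. Then the labelled $t$-forests with at most $m$ trees and at most $L$ nodes have total weight at most $L^{O(m)}x_t((1+\eta)a)$.
\end{lemma}

\begin{proof}
Put $a'=(1+\eta)a$. Summing over the label of a node gives a factor at most $a'$. For a one-node tree the factor is $O(a')$, since $np^\lambda$ is bounded below.

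Given an unlabelled forest, choose the words $w_i$ so that the least tree $\cT$ containing all the sets $w_i\cT_i$ is as small as possible. Every node of $\cT$ outside these sets has at least two children, as otherwise it could be contracted. So there are no more of these extra nodes than there are trees in the forest. The forest is determined by $\cT$, the extra nodes and the list of the $w_i$. Hence each $\cT$ arises from $L^{O(m)}$ forests. Finally $(a')^k\le(2/a_c)^m(a')^{|\cT|}$, and $\cT$ has height at most $t$.
\end{proof}

\section{Adding an edge by time $t$}\label{sec:witness}

We identify a graph with its set of edges. Take a pair $e$, a tree $\cT$, and disjoint $d$-sets $X_u\subseteq[n]\setminus e$ for $u\in\cT$, called \emph{labels}. These data define a \emph{tree witness} $F$ for $e$, as follows. The root has \emph{base} $e$. A node $u$ with base $f$ has the \emph{clique} $f\cup X_u$. The other $\tau$ pairs in this clique, in lexicographic order, are the \emph{slots} of $u$. The $i$th slot is the base of the child $ui$ if $ui\in\cT$, and is an edge of $F$ otherwise. If $\cT$ is empty, then $F=\{e\}$.

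Thus $|F|=(\tau-1)|\cT|+1$. If $\cT$ has height at most $t$ and $F\subseteq G$, then $e\in G_t$. When $f$ is $e$ or a slot, the \emph{branch} $F_f$ is the tree witness for $f$ formed by the part of $F$ below $f$.

In general the cliques used to add an edge may overlap. A \emph{$t$-certificate} for $e$ is a sequence $(f_1,Q_1),\dots,(f_k,Q_k)$, where $k\ge0$ and $f_i$ is a pair in the $r$-set $Q_i$, with these properties:
\begin{itemize}
\item $f_1=e$ if $k\ge1$, and $f_i\not\subset Q_j$ whenever $i<j$;
\item for $j>1$ there is $i<j$ with $f_j\subset Q_i$, and we call the least such $i$ the \emph{parent} of $j$;
\item every chain of successive parents contains at most $t$ indices.
\end{itemize}
The indices form a tree of height at most $t$, where $j$ is the $l$th child of its parent $i$ if $f_j$ is the $l$th pair of $Q_i$ other than $f_i$. Let $H$ consist of $e$ and all pairs inside the sets $Q_i$. We call $W=H\setminus\{f_1,\dots,f_k\}$ a \emph{$t$-witness} for $e$. Adding $f_k,\dots,f_1$ in turn shows that $H\subseteq\langle W\rangle$, so $V(W)=V(H)$. The \emph{size} and the \emph{excess} of $W$ are
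\[
 v=|V(W)|-2\qquad\text{and}\qquad\chi=|W|-\lambda v-1\in\tfrac1d\mathbb Z.
\]

The first lemma is the Aizenman--Lebowitz argument \cite{AL}, as adapted in \cite{BBM}.

\begin{lemma}\label{lem:AL}
Let $e\in G_t$ and $L\ge2d$. Then $G$ contains a $t$-witness for $e$, of size at most $dk_t$, which on its own adds $e$ by time $t$. If its size exceeds $L$, then $G$ also contains a $t$-witness for some pair with size in $[L/(2\tau),L]$.
\end{lemma}

\begin{proof}
For each $f\in G_t\setminus G$ fix an $r$-set $Q(f)\supset f$ whose other pairs all appear before $f$. Starting from $f$, repeatedly collect the pairs outside $G$ that lie in $Q(f')$ for a pair $f'$ already collected. Listed from latest to earliest, they give a $t$-certificate for $f$. Its witness lies in $G$ and adds each collected pair at its original time. For $f\in G$ use the empty certificate.

The sizes satisfy $v(f)\le d+\sum v(f')$, where $f'$ runs over the other $\tau$ pairs of $Q(f)$. So $v(e)\le dk_t$, and an earliest pair with $v(f)>L/(2\tau)$ has $v(f)\le d+L/2\le L$.
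\end{proof}

The next lemma is Kalai's argument \cite{Kalai}. We include the proof.

\begin{lemma}\label{lem:rank}
Let $H\subseteq\langle W\rangle$. Order the vertices of $H$ in any way, and let $\deg^-(x)$ be the number of neighbours of $x$ in $H$ that precede it. Then $|W|\ge\sum_x\min\{d,\deg^-(x)\}$.
\end{lemma}

\begin{proof}
Choose points $z_x\in\mathbb R^d$ in general position. To a pair $xy$ assign the vector $\xi_{xy}\in(\mathbb R^d)^n$ with entry $z_x-z_y$ at $x$, entry $z_y-z_x$ at $y$, and zero elsewhere. Any $r=d+2$ of the points satisfy $\sum c_x=0$ and $\sum c_xz_x=0$ for some $c_x$ that are all non-zero. Then $\sum_{x<y}c_xc_y\xi_{xy}=0$. So completing a copy of $K_r$ does not enlarge the span, and the vectors of $H$ have rank at most $|W|$.

Now select $\min\{d,\deg^-(x)\}$ edges from each $x$ to earlier vertices. Their vectors are independent. Indeed, in a non-trivial combination of them, the entry at the last vertex involved is non-zero.
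\end{proof}

For $1\le j\le d$ put $\phi(j)=\tau-\binom{r-j}2$. This is one less than the number of pairs in an $r$-set that meet $j$ given vertices. The function $\phi$ is concave, with $\phi(d)=\lambda d$ and $\phi(1)=d$. Also $d\ge\lambda$, with equality only for $r=4$. Hence
\begin{equation}\label{eq:phi}
 \phi(j)\ge\lambda j,\qquad\text{and}\qquad\phi(j)\ge\lambda j+1/d\quad\text{if }r\ge5\text{ and }j<d.
\end{equation}

We come to the main structural result. Its first assertion is Lemma 9 of \cite{BBM}.

\begin{theorem}\label{thm:structure}
Every $t$-witness $W$ for $e$ has $\chi\ge0$. Suppose that $r\ge5$. If $\chi=0$, then $W$ is a tree witness of height at most $t$. If $\chi>0$, then there is a labelled $t$-forest with $O(\chi)$ trees such that
\begin{enumerate}[(i)]
\item its labels are non-empty and partition $V(W)\setminus e$, and
\item $W$ differs in $O(\chi)$ edges from a union of tree witnesses for pairs in $V(W)$, each built on a different labelled tree of the forest.
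\end{enumerate}
\end{theorem}

\begin{proof}
Fix a certificate. Define the \emph{groups} $X_0=e$ and $X_i=Q_i\setminus(e\cup Q_1\cup\dots\cup Q_{i-1})$. For $i\ge1$ we have $|X_i|\le d$. Apply Lemma~\ref{lem:rank} with the groups in their natural order. The group $X_0$ contributes $1$. In any other group of $j\ge1$ vertices, the successive vertices have at least $r-j,\dots,r-1$ earlier neighbours, so the group contributes at least $\phi(j)\ge\lambda j$. Thus $\chi\ge0$.

From now on let $r\ge5$. A \emph{chord} is an edge $xy\in H$ such that $x\in X_i$ for some $i\ge1$, while $y$ lies in an earlier group and $y\notin Q_i$. We call $x$ its \emph{late end}. Let $I_1$ be the set of $i\ge1$ such that $1\le|X_i|<d$ or $X_i$ contains the late end of a chord.

If $|X_i|=d$ and $X_i$ contains a late end, put that vertex first in its group. It then contributes at least $3$ instead of $2$, because $d\ge3$. Together with \eqref{eq:phi}, this shows that each $i\in I_1$ contributes at least $\lambda|X_i|+1/d$. Therefore
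\[
 |I_1|\le d\chi.
\]

Let $Z=\bigcup_{i\in I_1}X_i$, and let $I_2$ be the set of $i\ge1$ outside $I_1$ such that $X_i$ contains an end of a chord. Apply Lemma~\ref{lem:rank} again, this time listing $e$, then $Z$, and then the remaining groups in their natural order. Each remaining non-empty group $X_i$ has size $d$ and is still preceded by $f_i$, so it contributes at least $\lambda d$. If $i\in I_2$, then some vertex of $X_i$ has a neighbour in $Z$ that belongs to a later group, and hence not to $Q_i$. Putting this vertex first in its group gains $1$. So $|W|\ge1+\lambda(v-|Z|)+|I_2|$, that is,
\[
 |I_2|\le\chi+\lambda|Z|=O(\chi).
\]

Put $I=I_1\cup I_2$ and $U=e\cup\bigcup_{i\in I}Q_i$. Every chord lies in $U$. Call $i\ge1$ \emph{clean} if $|X_i|=d$ and $i\notin I$. We claim that $Q_j\subseteq U$ whenever $j$ is not clean. Only the case $X_j=\emptyset$ needs proof. Let $X_i$ be the last group that meets $Q_j$, and let $x\in X_i\cap Q_j$. Then $1\le i<j$, so $Q_j\ne Q_i$. For every $y\in Q_j\setminus Q_i$ the edge $xy$ is a chord. Hence $i\in I_1$ and $Q_j\subseteq U$, as claimed.

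In particular, if $\chi=0$ then $I_1=\emptyset$, so all the groups $X_i$ with $i\ge1$ have size $d$, and $W$ is a tree witness.

Now let $\chi>0$. Then $\chi\ge1/d$ and $|U|=O(\chi)$. Suppose that there are $k'$ clean indices, forming $m$ components in the tree of indices. Each component, labelled by its groups, defines a tree witness for the pair $f_i$ at its root. Let $F$ be the union of these tree witnesses. A slot of a clean index $i$ lies in no clique before $Q_i$. So the slots of clean indices are all distinct, and $|F|=(\tau-1)k'+m$.

An edge of $F\setminus W$ equals $f_j$ for some $j$ that is not clean, so it lies in $U$. Every slot of $i$ meets $X_i$, and each vertex of $X_i$ lies in $r-1$ slots of $i$. Hence $|F\setminus W|\le(r-1)|U|=O(\chi)$. Since $v\le d(k'+|I|)$, it follows that
\[
 m+|W\setminus F|=|W|-(\tau-1)k'+|F\setminus W|\le1+\chi+(\tau-1)|I|+|F\setminus W|=O(\chi).
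\]
The required forest consists of the $m$ components, together with a one-node tree labelled $X_i$ for each $i\in I$. It is a $t$-forest because it lies inside the tree of indices.
\end{proof}

For $r\ge5$ we now fix a sufficiently small $\delta=\delta(r)>0$ and put $L=n^\delta$.

\begin{corollary}\label{cor:first}
Let $r\ge5$, $a\ge a_c/2$, $p\le n^{-1/r}$ and $\eta\ge0$. Summing over the $t$-witnesses for $e$ of size $v\le L$, we have
\[
 \sum_W(1+\eta)^{v/d}p^{|W|}\le(1+n^{-\delta})\,p\,x_t((1+\eta)a).
\]
\end{corollary}

\begin{proof}
Tree witnesses contribute at most $p\,x_t((1+\eta)a)$. If $\chi>0$, the forest of Theorem~\ref{thm:structure} has between $v/d$ and $L$ nodes, and it determines $W$ up to $L^{O(\chi)}$ choices. By Lemma~\ref{lem:forest}, the witnesses of excess $\chi$ contribute at most $p^{1+\chi}L^{O(\chi)}x_t((1+\eta)a)$. Now sum over $\chi=1/d,2/d,\dots$, using that $\delta$ is small.
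\end{proof}

For $r=4$, a cruder count will suffice for Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:crude}
Let $r=4$ and $k=k_t$, and let $A\supseteq e$ be a set of $O(k)$ vertices. The number of $t$-witnesses for $e$ with exactly $2k-i$ vertices outside $A$ is at most $O(k^3)^i\,2^{-k}n^{2k-i}$.
\end{lemma}

\begin{proof}
Regard the tree of indices as a subset of the full tree, and reveal the cliques in breadth-first order. Each of the $k$ positions brings at most two unseen vertices outside $A$, and at most $i$ positions bring fewer. There are at most $(k+1)^i$ ways to choose these exceptional positions. For each of them there are $O(k^2)$ ways to say whether it is present and which known vertices it uses, and at most $n$ choices for its unseen vertex, if it has one. Every other position has at most $n^2/2$ choices.
\end{proof}

\subsection{Overlapping tree witnesses}\label{sec:overlap}

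Let $F$ and $F'$ be tree witnesses for $e$ and $e'$, with $F'\not\subseteq F$. A vertex in a label of $F'$ is \emph{new} if it is not in $V(F)$. A slot or base $f$ of $F'$ is \emph{closed} if $F'_f\subseteq F$, and \emph{open} otherwise. A node is open or closed according to its base. Note that every pair containing a new vertex is open.

Suppose that an open node has $j$ new vertices in its label and $l\ge1$ open slots. Its \emph{cost} is $l-1-\lambda j$. This is non-negative by \eqref{eq:phi}, since $l-1\ge\phi(j)$ when $j\ge1$. The numbers $l-1$ add up to $|F'\setminus F|-1$. So if there are $v'$ new vertices and the total cost is $D$, then
\begin{equation}\label{eq:cost}
 |F'\setminus F|=1+\lambda v'+D.
\end{equation}
At most $dD$ open nodes have positive cost, and we call them \emph{costly}. By \eqref{eq:phi}, any other open node is \emph{fresh} ($j=d$), or a \emph{link} ($j=0$, $l=1$), or \emph{half-fresh} ($j=1$, $l=3$). The last type occurs only for $r=4$.

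Every open slot of a fresh or half-fresh node contains a new vertex, whereas the base of a link or half-fresh node lies in $V(F)$. Therefore
\begin{equation}\label{eq:parent}
 \text{the parent of a link or of a half-fresh node is a link or is costly.}
\end{equation}
The links form paths, and we call the maximal ones \emph{chains}. By \eqref{eq:parent} there are $O(1+D)$ chains and half-fresh nodes. Hence the fresh nodes form $O(1+D)$ components. Moreover, if $D=0$ and the root is fresh, then all nodes are fresh and $F'\cap F=\emptyset$.

Let $\bar F$ consist of $e$ and all the slots of $F$. Building $\bar F$ one clique at a time shows that two non-adjacent vertices of $\bar F$ have at most two common neighbours, and that every copy of $K_r$ in $\bar F$ is the clique of a node. So, for $r\ge5$,
\begin{equation}\label{eq:block}
 \text{an $r$-set with at most one pair outside $\bar F$ is the clique of a node of $F$.}
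\end{equation}

\begin{lemma}\label{lem:unique}
Let $r\ge5$. If $F''\subseteq F$ is a tree witness for a pair $f$, then $f\in\bar F$ and $F''=F_f$, with the same tree and labels.
\end{lemma}

\begin{proof}
We use induction on the number of nodes of $F''$, the empty tree being trivial. Let $Q$ be the root clique of $F''$. Each slot $g$ of the root satisfies $g\in\bar F$ and $F''_g=F_g$. By \eqref{eq:block}, $Q$ is the clique of a node of $F$. If the base of that node were one of the slots $g$, then $Q$ would also be the root clique of $F''_g$. This is impossible, as the labels of $F''$ are disjoint. So the base is $f$, and $F''=F_f$.
\end{proof}

\begin{lemma}\label{lem:overlap}
Let $r\ge5$, $a\ge a_c$ and $p\le n^{-1/r}$, and let $F$ have at most $L$ nodes. Sum over the tree witnesses $F'$ for $e'$ that have height at most $t$ and at most $L$ nodes, and that satisfy $\emptyset\ne F'\cap F\ne F'$. Then
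\[
 \sum_{F'}p^{|F'\setminus F|}\le L^{O(1)}\bigl(\mu_{t-1}+p^{1/d}\mu_t\bigr).
\]
\end{lemma}

\begin{proof}
We first show that there are $L^{O(1)}$ possibilities for the cliques, bases and open slots of a chain. This is clear for a chain of one link, whose clique lies in $V(F)$. In a longer chain, let $f$ be the pair shared by two consecutive cliques. Closed pairs lie in $\bar F$, so each of these two cliques has at most one pair other than $f$ outside $\bar F$. The ends of $f$ therefore have at least $2(r-3)>2$ common neighbours in $\bar F$, and so $f\in\bar F$. By \eqref{eq:block}, all cliques of the chain are cliques of $F$. They are distinct, and two cliques of $F$ share a pair only if they belong to a parent and its child. So they form a path in the tree of $F$, which is determined by its ends. Only the first base and the last open slot remain to be chosen.

Fix $D$. Form a labelled $t$-forest with $O(1+D)$ trees from the fresh components and the costly nodes, each costly node being labelled by its new vertices. Record also the chains, the base of each fresh component, and the base, clique and closed slots of each costly node. Given the forest, there are $L^{O(1+D)}$ possible records. They determine all open nodes, and Lemma~\ref{lem:unique} determines the closed branches.

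By \eqref{eq:cost} and Lemma~\ref{lem:forest}, this value of $D$ contributes at most $p^DL^{O(1+D)}\mu_t$. If $D=0$, the root is a link, so the forest is a $(t-1)$-forest and we may replace $\mu_t$ by $\mu_{t-1}$. Summing over $D=0,1/d,2/d,\dots$ proves the lemma.
\end{proof}

\section{Upper bound on the critical probability}\label{sec:upper}

We use Janson's inequalities \cite[Theorem 2.18]{JLR}. Let $Z$ count the members of a family of graphs that are contained in $G_{n,p}$. Let $\Delta=\sum p^{|F\cup F'|}$, summed over ordered pairs of distinct members that share an edge. Then
\begin{equation}\label{eq:janson}
 \PP(Z=0)\le e^{-\EE Z+\Delta/2}\qquad\text{and}\qquad
 \PP(Z=0)\le\exp\Bigl(-\frac{(\EE Z)^2}{\EE Z+\Delta}\Bigr).
\end{equation}

For $r\ge5$ put $c=\delta/7$ and $\eta=L^{-1/2}$. In this section and in Lemma~\ref{lem:lower} we assume that $t$ is in the range of Statement (i) of Theorem~\ref{thm:main}, and that
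\[
 \mu_t=2\log n+O(1).
\]
Then $a>a_c$ by Lemma~\ref{lem:rec}(i), and
\begin{equation}\label{eq:small}
 p\le\mu_{t-1}\le(d!\,\mu_t/n^d)^{1/\tau}=n^{-2/(r+1)+o(1)}\le n^{-1/r}.
\end{equation}
If $r\ge5$, then $\eta=o(t^{-3})$, so Lemma~\ref{lem:rec}(iii) gives
\begin{equation}\label{eq:tilt}
 p\,x_t((1+\eta)a)\le\mu_{t+1}\le n^{O(1)}.
\end{equation}
If $r=4$, then $(1+a)^{k_t}\ge x_t\ge n^{2/5-o(1)}$ and $k_t\le\log n/(32\log\log n)$. Hence $np^2=\sqrt{2a}\ge(\log n)^6$, and therefore
\begin{equation}\label{eq:four}
 pa^{k_t}=\mu_t+o(1)\qquad\text{and}\qquad\sum_{i\ge1}\Bigl(\frac{O(k_t^3)}{np^2}\Bigr)^i=O\bigl((\log n)^{-3}\bigr).
\end{equation}

\begin{lemma}\label{lem:upper}
For fixed $j$, uniformly over distinct pairs $e_1,\dots,e_j$, we have $\PP_p(e_1,\dots,e_j\notin G_t)\le e^{-j\mu_t+o(1)}$.
\end{lemma}

\begin{proof}
Let $r\ge5$. Consider the tree witnesses for the pairs $e_i$ that have height at most $t$, between $1$ and $L$ nodes, and labels avoiding $e_1\cup\dots\cup e_j$. By Lemma~\ref{lem:unique}, none of them is contained in another. A tree with $k\le L$ nodes has $(1-O(L^2/n))(n^d/d!)^k$ such labellings. By \eqref{eq:tilt}, the trees with more than $L$ nodes contribute at most $(1+\eta)^{-L}n^{O(1)}=o(1)$ to $\mu_t$. So $\EE Z=j\mu_t+o(1)$. Lemma~\ref{lem:overlap} and \eqref{eq:small} give
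\[
 \Delta\le j^2\mu_t\,L^{O(1)}\bigl(\mu_{t-1}+p^{1/d}\mu_t\bigr)=o(1),
\]
since $\delta$ is small. The first inequality in \eqref{eq:janson} completes this case.

For $r=4$ use only the full tree of height $t$, again with labels avoiding $e_1\cup\dots\cup e_j$. Such a graph determines its root pair. It also determines its labels: those of the last level are the components induced by the non-root vertices of degree $3$, and we continue by induction. All members have the same number of edges, so again none contains another.

By \eqref{eq:four}, $\EE Z=j\mu_t+o(1)$. If a member $F'$ with root pair $e'$ shares an edge with $F$, then it has $2k_t-i$ new vertices for some $i\ge1$. Now \eqref{eq:cost}, Lemma~\ref{lem:crude} with $A=V(F)\cup e'$, and \eqref{eq:four} give $\Delta=O(\mu_t^2/(\log n)^3)=o(1)$.
\end{proof}

\section{Lower bound on the critical probability}\label{sec:lower}

\begin{lemma}\label{lem:lower}
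For fixed $j$, uniformly over distinct pairs $e_1,\dots,e_j$, we have $\PP_p(e_1,\dots,e_j\notin G_t)\ge e^{-j\mu_t+o(1)}$.
\end{lemma}

\begin{proof}
For $r\ge5$, let $\mathcal W$ consist of the $t$-witnesses of size at most $L$ for the pairs $e_i$, together with the $t$-witnesses of size in $[L/(2\tau),L]$ for all pairs. Apply Corollary~\ref{cor:first} with $0$ in place of $\eta$ to the first kind. Apply it together with \eqref{eq:tilt} to the second kind. This gives
\[
 \sum_{W\in\mathcal W}p^{|W|}\le j(1+n^{-\delta})\mu_t+n^{O(1)}(1+\eta)^{-L/(2\tau d)}=j\mu_t+o(1).
\]
For $r=4$, let $\mathcal W$ consist of all $t$-witnesses for the pairs $e_i$. The bound $j\mu_t+o(1)$ then follows from $\chi\ge0$, Lemma~\ref{lem:crude} and \eqref{eq:four}.

By Lemma~\ref{lem:AL}, if $G$ contains no member of $\mathcal W$, then no $e_i$ lies in $G_t$. The events $W\not\subseteq G$ are decreasing. By Harris's inequality, they all hold with probability at least
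\[
 \prod_{W\in\mathcal W}\bigl(1-p^{|W|}\bigr)\ge\exp\Bigl(-(1+2p)\sum_{W\in\mathcal W}p^{|W|}\Bigr)\ge e^{-j\mu_t+o(1)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Both $\PP_p(T\le t)$ and $\mu_t$ increase with $p$. So it suffices to prove Statement (i) along sequences for which $\mu_t-2\log n$ has a finite limit $y$. By Lemmas~\ref{lem:upper} and~\ref{lem:lower}, the $j$th factorial moment of $|K_n\setminus G_t|$ then tends to $(e^{-y}/2)^j$. Thus $|K_n\setminus G_t|$ is asymptotically Poisson with mean $e^{-y}/2$, and Statement (i) follows.

In the range of Statement (i), it follows that $\mu_t=2\log n+O(1)$ at $p=p_c(n,r,t)$. Since $\mu_t/p$ increases with $p$, this gives Statement (ii) in that range.

It remains to treat $r\ge5$ and $t>t_0=\lfloor n^c\rfloor$. At $a=(1+n^{-c})a_c$, Lemma~\ref{lem:rec}(ii) gives $\mu_{t_0}\ge3\log n$. So $p_t$ and $p_c(n,r,t)$ are both at most $(1+n^{-c})p_\infty$. By Lemma~\ref{lem:rec}(i), $p_t\ge p_\infty$.

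Finally take $a=a_c/(1+\eta)$, so that $x_t((1+\eta)a)\le2$ for every $t$. Lemma~\ref{lem:AL} and Corollary~\ref{cor:first}, applied with $t=\binom n2$, give
\[
 \PP_p(e\in\langle G\rangle)\le4p+4pn^2(1+\eta)^{-L/(2\tau d)}=o(1).
\]
Hence, for all $t>t_0$,
\begin{equation}\label{eq:window}
 (1-\eta)p_\infty\le p_c(n,K_r)\le p_c(n,r,t)\le(1+n^{-c})p_\infty.
\end{equation}
This completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
At $p=p_t$ we have $a>a_c$, and Lemma~\ref{lem:rec}(i) gives
\[
 2\log n=p_t^{\tau^t}(\xi n^d/d!)^{k_t}\qquad\text{for some }1\le\xi\le1+1/a.
\]
If $\tau^t=o(\log n)$, then $a\to\infty$, because $(1+a)^{k_t}\ge1/p\ge n^{1/r}$. This proves (i). Statement (ii) is contained in \eqref{eq:window}.

For (iii) we may assume that $p\le2p_1$, since otherwise both sides are $O(1)$ with high probability. By Theorem~\ref{thm:main}, with high probability $T$ lies between the first times at which $\mu_t$ reaches $\log n$ and $3\log n$, provided that these are at most $n^c$. Lemma~\ref{lem:rec}(ii), with $\log X=\Theta(\log n)$, shows that both times have the stated form. In particular they are $O(n^{c/2})$.
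\end{proof}

\section{$K_4$-bootstrap percolation}\label{sec:K4}

In this section $r=4$, and we prove Theorem~\ref{thm:K4}. Write
\[
 s=np^2,\qquad\ell=\log\log n,\qquad\rho=3^{1/3},\qquad\text{so that}\qquad5/\rho=\rho^{1/\theta}.
\]
By Corollary~\ref{cor:main}(i) we may assume that $5^t\ge\log n/(8\ell)$. By \eqref{eq:known} and monotonicity in $t$, we may assume that $t\le\lceil3\log_3\log n\rceil$. We must show that the critical value of $s$ is within a factor $\ell^{O(1)}$ of $n^{1/5^t}/R$.

\subsection{The upper bound}

Let $\Phi_0$ be a single vertex, which is both a root and a leaf. To form $\Phi_{h+1}$, take three copies of $\Phi_h$ with roots $u_1,u_2,u_3$. Add a vertex $u$ adjacent to $u_1$ and $u_2$, and a new root adjacent to $u$ and $u_3$. Thus $\Phi_h$ is a binary tree with $3^h$ leaves.

Let $h$ be large and $b=\lfloor3^h/h\rfloor$. A \emph{gadget} for a pair $xy$ consists of
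\begin{itemize}
\item an edge, called the \emph{spine}, and $b$ vertices, called \emph{pages}, adjacent to both of its ends;
\item two disjoint copies of $\Phi_h$, with roots $x$ and $y$;
\item two edges from each leaf to pages, chosen so that every page is used.
\end{itemize}
It has $w=b+4\cdot3^h-2$ \emph{inner} vertices, other than $x$ and $y$, and they induce a connected graph. It has $2w+1$ edges.

\begin{lemma}\label{lem:gadget}
\begin{enumerate}[(i)]
\item A gadget adds $xy$ by time $3h+3$.
\item A subgraph of a gadget with $m\ge2$ vertices has at most $2m-3$ edges. If it contains $x$ and $y$, then equality holds only for the whole gadget.
\item The number $g$ of gadgets for $xy$ with a given set of inner vertices satisfies $g/w!\ge\Omega(b)^w$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The spine and the pages form a clique $B$ at time $1$. The leaves are joined to $B$ by time $2$ and to each other by time $3$. Suppose that $B$ and the roots of all copies of $\Phi_i$ form a clique. One step later, the vertex $u$ of each copy of $\Phi_{i+1}$ is joined to this clique. After a second step the roots of these copies are joined to $B$, and after a third they are joined to each other.

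(ii) List the spine, then the pages, and then the two trees from the leaves up. Every vertex outside the spine has exactly two earlier neighbours, which gives the bound. Suppose that equality holds and that $x$ and $y$ are present. Then $m\ge3$, the first three vertices of the subgraph form a triangle, and every vertex after the first two keeps both of its edges to earlier vertices. Every triangle contains the spine, so the first two vertices are the spine. Descending from $x$ and $y$, we find that the whole gadget is present.

(iii) There are at least $\binom b2^{2\cdot3^h-b}\ge(b/2)^{w-3b}$ ways to attach the leaves, and $w!$ ways to place the inner vertices. Each graph arises at most $w^2\,b!\,2^w$ times. Since $b^b=e^{O(w)}$, the claim follows.
\end{proof}

We shall use either these gadgets, with $q=t-3h-3$, or \emph{trivial} gadgets consisting of the edge $xy$ alone, with $w=0$, $g=1$ and $q=t$. Put
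\[
 k=k_q,\qquad n'=\Bigl\lfloor\frac{n-2}{q+1}\Bigr\rfloor,\qquad
 \alpha=\frac{(n'p^2)^2}2,\qquad\beta=\frac{g\,(n'p^2)^w}{w!},\qquad\gamma=\alpha\beta^4.
\]

\begin{lemma}\label{lem:K4upper}
Suppose that $q\ge1$, $|\log s|=O(\ell)$, $w\ell=o(\log n)$, $\beta\ge1$ and $p\gamma^k\ge(\log n)^2$. Then $T\le t$ with high probability.
\end{lemma}

\begin{proof}
Fix a pair $e$ and disjoint sets $V_0,\dots,V_q\subseteq[n]\setminus e$ of size $n'$. Take a tree witness for $e$ on the full tree of height $q$, with the labels at level $i$ lying in $V_i$. Replace each of its $4k+1$ edges by a gadget, using disjoint sets of inner vertices in $V_q$. We call the result a \emph{structure}. It adds $e$ by time $t$. The number $Z$ of structures in $G_{n,p}$ satisfies $\EE Z\sim p\beta\gamma^k$.

Fix a structure $F$ and consider another structure $F'$. We use the terminology of Section~\ref{sec:overlap}, where branches now include their gadgets. We claim that every closed branch of $F'$ is a branch of $F$ at the same level, and that every link has the base and label of a node of $F$.

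We argue from the gadgets upwards. Trivial gadgets need no comment. The inner vertices of a closed non-trivial gadget are connected within $V_q$, so they belong to one gadget of $F$, and counting edges shows that the two gadgets coincide. Next, consider a node with base $xy$, label $\{z,z'\}$ and at least four closed slots. We may assume that $zx$ and $zy$ are closed. By induction, $z$ then lies in the label of a node of $F$ with base $xy$. Either $zz'$ is closed, or both $z'x$ and $z'y$ are, so $z'$ lies in the same label. This proves the claim. In particular $F'\not\subseteq F$, and each chain follows a path in the tree of $F$.

Give an open gadget $\Gamma$ with $i$ inner vertices in $V(F)$ the cost $2i-|\Gamma\cap F|$, and call it \emph{fresh} if $i=0$. By Lemma~\ref{lem:gadget}(ii), the cost is non-negative, and it is positive if $i\ge1$ and one of the two roots is new. When these costs are included in $D$, equation \eqref{eq:cost} remains true. By \eqref{eq:parent} and the last remark, there are $O(1+D)$ \emph{exceptional} items: costly nodes, half-fresh nodes, chains, and open gadgets that are not fresh.

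Let $k'$ be the number of nodes that are closed or are links. Counting closed slots shows that there are $4k'+O(1+D)$ closed gadgets. So there are $k-k'+O(1+D)$ fresh nodes and $4(k-k')+O(1+D)$ fresh gadgets.

Put $\Xi=(\log n)^{w+1}=n^{o(1)}$. To sum $p^{|F'\setminus F|}$ for a given $D$, we extract the factor $p^{1+D}$ and give each new vertex the weight $p^2$. Each exceptional item, including the choice of its position, then contributes a factor $\Xi^{O(1)}$. These items determine the closed branches and the positions of all fresh nodes and gadgets. Each fresh node contributes at most $\alpha$, and each fresh gadget at most $\beta$. Since $\alpha^{\pm1},\beta^{\pm1}\le\Xi^{O(1)}$, the structures with given $D$ and $k'$ contribute at most
\[
 p^{1+D}\,\Xi^{O(1+D)}\gamma^{k-k'}.
\]

We have $\gamma^k\ge1/p=n^{1/2+o(1)}$ and $\gamma\le n^{o(1)}$. If $D=0$ and $F'$ shares an edge with $F$, then the root is a link or is half-fresh. It therefore has at least two closed slots, so $k'\ge2(k-1)/5$ and $\gamma^{-k'}\le n^{-1/5+o(1)}$. Summing over $D\ge0$ and $k'$ gives $\Delta\le n^{-1/6}(\EE Z)^2$. The second inequality in \eqref{eq:janson} now gives $\PP(Z=0)=o(n^{-2})$, and a union bound over $e$ completes the proof.
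\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:K4}]
Note that $q=O(\ell)$. If $R\le\ell^3$, use trivial gadgets and take $s=\ell^2n^{1/5^t}$. Then $\beta=1$ and $\gamma=\alpha\ge\ell n^{2/5^t}$, so
\[
 p\gamma^k\ge n^{-1/2}\alpha^{5^t/4}\ge\ell^{5^t/4}\ge(\log n)^2.
\]
If $R>\ell^3$, let $h$ be largest with $3^h\le R/\ell^2$, and take $s=\ell^3/3^h=O(\ell^5/R)$. Then $bn'p^2=\Omega(\ell)$, so $\beta\ge e^w$ by Lemma~\ref{lem:gadget}(iii). Also $\alpha\ge9^{-h}\ge e^{-w}$, so $\gamma\ge e^w$. Finally,
\[
 3^h5^{t-3h}=5^t(3^h)^{-1/\theta}\ge\ell^2\log n.
\]
Hence $q\to\infty$ and $wk/\log n\to\infty$. In both cases Lemma~\ref{lem:K4upper} applies.
\end{proof}

\subsection{The lower bound}

We use the clique process of \cite{BBM}. Two edge-disjoint graphs may be \emph{merged}, that is, replaced by their union, if they share at least two vertices. Three edge-disjoint graphs may be merged if each two share exactly one vertex and these three vertices are distinct. A \emph{cluster} is a graph obtained from single edges by merges. We say that a set of vertices \emph{lies in} a cluster $C$ if it is a subset of $V(C)$.

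Put $\chi(C)=|C|-2|V(C)|+3$. This is zero for a single edge. It is additive when three clusters merge, and it exceeds the sum by at least $1$ when two clusters merge.

Suppose that no merge is possible in a family of clusters, and consider the graph of all pairs lying in one of them. Every triangle of this graph lies in a single cluster, and hence so does every copy of $K_4$ minus an edge. So this graph is its own closure.

The next lemma shows that the gadgets above grow at the best possible rate. We write $W_j$ for the graph obtained from $W$ after $j$ steps.

\begin{lemma}\label{lem:atoms}
Let $K\ge1$, $S\subseteq W_{j_0}$ and $e\in\langle S\rangle$. Then $e$ lies in a cluster $W'\subseteq W$ that is obtained by merges from
\[
 O\bigl(\rho^{j_0}\bigl(|S|+\chi(W')+|W'|/K\bigr)\bigr)
\]
clusters with at most $3K$ edges each.
\end{lemma}

\begin{proof}
\emph{A partition of $W$.} Starting from single edges, merge clusters with at most $K$ edges each for as long as possible. Call the resulting clusters \emph{atoms}. Each has at most $3K$ edges. An atom is \emph{small} if it has at most $K$ edges, and is a \emph{seed} otherwise. No merge is possible among small atoms.

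A cluster $C$ formed from atoms is \emph{large} if it contains a seed. In that case let $\psi(C)\ge0$ be its number of seeds plus $\chi(C)-1$. A merge of one large cluster with two small atoms is \emph{ordinary}, and does not decrease $\psi$. Any other merge is \emph{special}. A special merge uses at most one small atom, and the value of $\psi$ for its result exceeds the sum for its large constituents by at least $1$.

Let $\Lambda$ be a large constant multiple of $\rho^{j_0}$. Consider the partitions of $W$, obtained from the atoms by merges, in which every large part $C$ contains at most $\Lambda\psi(C)$ small atoms. The partition into atoms is one of these. Choose one, $\cP$, with the fewest parts. Then
\begin{equation}\label{eq:nospecial}
 \text{no special merge is possible after at most $\Lambda/3$ ordinary merges from $\cP$.}
\end{equation}
Otherwise we could perform that special merge, and just those ordinary merges that build its constituents, and obtain an allowed partition with fewer parts.

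Call the small parts of $\cP$ \emph{loose}, and call a pair \emph{short} if it lies in a loose atom. A triangle of short pairs lies in a single loose atom.

\emph{Merging in rounds.} Start from $\cP$. In round $j=0,\dots,j_0-1$, as long as some triangle of $W_j$ lies in no part, merge the three parts in which its sides lie. We claim that at every moment
\begin{enumerate}[(A)]
\item each vertex of a large part can be brought into that part by performing only $O(\rho^{j_0})$ of the merges made so far, where the constant is absolute;
\item no special merge is possible.
\end{enumerate}
As long as (B) holds, two parts share at most one vertex and all merges are ordinary. Moreover, after round $j$ every copy of $K_4$ minus an edge in $W_j$ lies in a part. So every edge of $W_{j+1}$ lies in a part, and the next round is well defined.

A special merge requires only two specified vertices in each of at most three parts. Hence (A) and \eqref{eq:nospecial} imply (B). It therefore suffices to prove (A) just after a merge, assuming (B) at all earlier moments.

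Fix a large part $C$. Each merge into $C$ is triggered by a triangle with one side in $C$, and we call that side the \emph{base} of the merge. A base is not short, since the other two sides are. If $z$ enters $C$ through a merge in round $j$, put $\sigma(z)=j$, and call the base of that merge the base of $z$. The original vertices of $C$ have $\sigma=-\infty$. The following four facts hold for vertices of $C$ at any moment up to which (B) has held.

\begin{enumerate}[(a)]
\item \emph{An edge $zz'\in W_j$ with $\sigma(z)\ge j$ is short.} At the start of round $j$ it lay in a part other than $C$. That part shares two vertices with $C$, so it has been absorbed, and is thus a loose atom. In particular, the ends of the base of $z$ have smaller values of $\sigma$ than $z$.

\item \emph{If $zz'$ is short and $\sigma(z')\le\sigma(z)$, then $z'$ entered with $z$ or belongs to the base of $z$.} The loose atom containing $zz'$ has been absorbed. All its vertices entered at that merge, except for one that belongs to the base.

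\item \emph{If $zuu'$ is a triangle of $W_j$ and $\sigma(z)=j$, then it lies in a loose atom or $uu'$ is the base of $z$.} By (a), $zu$ and $zu'$ are short. If $uu'$ is not short, then $\sigma(u),\sigma(u')<j$ by (a), and (b) applies.

\item \emph{Let $zz'\in W_{j+1}$ and $0\le\sigma(z')\le\sigma(z)=j$, and let $z$ and $z'$ have different bases. Then $\sigma(z')<j$, and $z'$ together with the base of $z$ spans a clique of $W_j$.} This is clear if $z'$ belongs to the base of $z$, so suppose that it does not. By (b), $zz'$ is not short, and by (a) it is not in $W_j$. So $W_j$ contains triangles $zuu'$ and $z'uu'$, and they lie in $C$ after round $j$.

Suppose that $uu'$ is not the base of $z$. By (c), $zuu'$ lies in a loose atom, and by (b) we may assume that $u$ entered with $z$. The triangle $uu'z'$ lies in no loose atom, as $zz'$ is not short. By (c), $u'z'$ is then the base of $u$, and so of $z$, which is a contradiction. Hence $uu'$ is the base of $z$. It is neither short nor the base of $z'$, so (c) gives $\sigma(z')<j$.
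\end{enumerate}

\emph{Proof of (A).} Let $z_0$ be a vertex that has entered $C$. Grow a rooted tree of vertices from $z_0$ as follows. Suppose that $z$ is in the tree, that $u$ is a non-original end of the base of $z$, and that no vertex of the tree has the same base as $u$. Then attach $u$ as a child of $z$. When this stops, $z_0$ can be brought into $C$ using only its own merge and the merges that bring in the ends of the bases of tree vertices. So it suffices to show that the tree has $O(\rho^{j_0})$ vertices.

Fix $0\le i\le\sigma(z_0)$. Let $N(z)$ count the vertices with $\sigma=i$ in the subtree rooted at $z$, and put $\omega_j=\rho^{j-i+2}$. Call two tree vertices a \emph{$j$-couple} if neither is an ancestor of the other, both have $\sigma\le j$, and they are adjacent in $W_{j+1}$. We prove by induction on $j\ge i$ that $N(z)\le\omega_j$ whenever $\sigma(z)\le j$. For $j<\sigma(z_0)$ we prove at the same time that every $j$-couple, in either order, satisfies
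\begin{equation}\label{eq:couple}
 N(z)+N(z')\le\omega_{j+1},\qquad\text{and}\qquad N(z)>\omega_{j-1}\ \Longrightarrow\ N(z')\le\omega_{j-2}.
\end{equation}
For $j=i$ all the counts are at most $1=\omega_{i-2}$, so the claims hold. Let $j>i$. If $\sigma(z)=j$, then $N(z)$ is the sum of the counts of its children. There are at most two of them, and if there are two they form a $(j-1)$-couple. So $N(z)\le\omega_j$.

Since $\rho^2>2$, \eqref{eq:couple} holds whenever both counts are at most $\omega_{j-1}$. We may therefore assume that $\sigma(z)=j$. By (d), $\sigma(z')<j$, so $N(z')\le\omega_{j-1}$. Also by (d), any two vertices among $z'$ and the children of $z$ form a $(j-1)$-couple.

If $N(z')>\omega_{j-2}$, then $N(z)\le2\omega_{j-3}\le\omega_{j-1}$, and we are done. Otherwise the implication in \eqref{eq:couple} holds in both orders, and it remains to bound the sum. If no child of $z$ has count above $\omega_{j-2}$, the sum is at most $3\omega_{j-2}=\omega_{j+1}$. If some child does, then $N(z')\le\omega_{j-3}$, and the sum is at most $\omega_j+\omega_{j-3}=\frac43\omega_j<\omega_{j+1}$.

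This completes the induction. Summing $N(z_0)\le\rho^{\sigma(z_0)-i+2}$ over $i$ proves (A).

\emph{Conclusion.} After the last round, every pair of $S$ lies in a part. Return to $\cP$. By (A), we can achieve the same with $O(\rho^{j_0}|S|)$ merges. Discard the unabsorbed loose atoms, except for at most $|S|$ that are needed to cover $S$. Then merge for as long as possible. Since $e\in\langle S\rangle$, the pair $e$ lies in one of the resulting clusters $W'$. This cluster has at most $|W'|/K$ seeds, and at most $\Lambda(\chi(W')+|W'|/K)+O(\rho^{j_0}|S|)$ small atoms.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:K4}]
By \eqref{eq:known} we may assume that $R\le\log n/\ell^3$. Let $j_0$ be least with $\rho^{j_0}\ge R\ell$. Put
\[
 K=\lceil\rho^{j_0}\ell\rceil=O(R\ell^2),\qquad Y=\max\{1,5^{t-j_0}\},\qquad M=\min\{5^t,\log n\}=5^tR^{-1/\theta}.
\]
Then $K=o(M)$ and $K5^{t-j_0}\le2\ell\,5^t(R\ell)^{-1/\theta}=o(M)$. So $KY=o(M)$.

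Fix a pair $e$ and suppose that $e\in G_t$. Let $W$ be the witness given by Lemma~\ref{lem:AL}. Tracing the process back to time $j_0$ gives a set $S\subseteq W_{j_0}$ with $|S|\le Y$ and $e\in\langle S\rangle$. Let $W'$ be the cluster given by Lemma~\ref{lem:atoms}. It has $v\le(5^t-1)/2$ vertices outside $e$ and $2v+1+\chi$ edges, where $\chi=\chi(W')\ge0$. It is made of $m$ atoms, where
\begin{equation}\label{eq:m}
 m\ell=O(KY+K\chi+v).
\end{equation}

We count these graphs. Let the $i$th atom have $v_i\le6K$ vertices and $2v_i-3+\chi_i$ edges. Then $\chi_i\ge0$, $\sum\chi_i\le\chi$ and $\sum v_i\le v+O(m+\chi)$. Reveal the atoms in turn. There are $O(m+\chi)$ occurrences of vertices that belong to $e$ or have been seen before. Each of these, and each of the numbers $v_i$ and $\chi_i$, has $(\log n)^{O(1)}$ possible values. If the $i$th atom has $v_i'$ unseen vertices, they can be chosen in at most $n^{v_i'}v_i^{v_i-v_i'}/v_i!$ ways. Its edges can be chosen in at most $(3v_i)^{2v_i+\chi_i}$ ways. Since $K\le\log n$, there are altogether at most $n^v\,O(K)^v(\log n)^{O(m+\chi)}$ graphs.

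By \eqref{eq:m} and the union bound, there is a constant $C_0\ge1$ such that
\[
 \PP_p(e\in G_t)\le\sum_{v\le(5^t-1)/2}\ \sum_{\chi\ge0}p^{1+\chi}(C_0Ks)^v\exp\bigl(C_0K(Y+\chi)\bigr).
\]
Take $s=n^{1/5^t}/(3C_0K)$. Then $p=n^{-1/2+o(1)}$, and the sum is at most
\[
 p\exp(o(M))\max\{1,C_0Ks\}^{(5^t-1)/2}.
\]
If $C_0Ks\le1$, this is $n^{-1/2+o(1)}$. Otherwise it is at most $\exp(o(5^t))\,n^{-1/2}(C_0Ks)^{5^t/2}=\exp(o(5^t))\,3^{-5^t/2}$. In both cases it tends to zero. Hence the critical value of $s$ is $\Omega\bigl(n^{1/5^t}/(R\ell^2)\bigr)$, which completes the proof of Theorem~\ref{thm:K4}.
\end{proof}

\section{Open problems}\label{sec:open}

The asymptotics of $p_c(n,r,t)$ remain unknown only for $r=4$ and $5^t>\log n/(8\log\log n)$.

\begin{problem}
Remove the factor $(\log\log n)^{O(1)}$ from Theorem~\ref{thm:K4}. In particular, is $p_c(n,4,t)\sim p_t$ whenever $5^t=o(\log n)$? Is $p_c(n,4,t)\sim(3n\log n)^{-1/2}$ whenever $t\ge(3+\eps)\log_3\log n$ for a fixed $\eps>0$?
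\end{problem}

For $r\ge5$ we have made no attempt to optimise the exponent $c$.

\begin{problem}
For $r\ge5$, find the order of $p_c(n,K_r)/p_\infty-1$, and the order of the percolation time at $p=p_c(n,K_r)$, conditioned on percolation.
\end{problem}

\end{document}
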